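\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{\indent \sc Remark}

\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\tht}{\theta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sub}[2]{\vskip2mm{\bf #1.} {\it #2}}

\begin{document}

\begin{center}
{\Large The potential function and a renewal theorem\\[1mm] for arbitrary random walks on the square lattice}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip6mm

\begin{abstract}
Let $S_n$ be a random walk whose step $X$ generates $\Z^2$. No moment, symmetry or regularity condition is imposed. We show that the potential function $a(x)=\sum_n(P[S_n=0]-P[S_n=-x])$ always satisfies
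$$a(x)=\frac1{4\pi^2}\int_{|\tht|<1,\;|\tht\cdot x|>1}\frac{d\tht}{h(\tht)}+{\rm const}+o(1)\qquad(|x|\to\infty),$$
where $h(\tht)$ is an explicit combination of the first two truncated moments of $\tht\cdot X$. It follows that $a(x)-a(-x)\to0$, and that the possible rates of growth of $a$ are exactly the non-decreasing concave functions of $\log|x|$. For transient walks we give a necessary and sufficient condition for the Green function to vary slowly, and find its exact asymptotic form in that case. The earlier formulae of this kind require attraction to a normal law. We also show that every strongly aperiodic walk on $\Z^2$ obeys a local central limit theorem up to a summable error.
\end{abstract}

\vskip6mm
\section{Introduction and results}

Let $X$ be a $\Z^2$-valued random variable with distribution $F$, let $S_n$ be the sum of $n$ independent copies of $X$, and put $p_n(x)=P[S_n=x]$. Throughout the paper $F$ is {\it aperiodic} in the sense of \cite{Sp}: its support generates the group $\Z^2$. The Green function and the potential function are
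$$G(x)=\sum_{n=0}^\infty p_n(x)\qquad\mbox{and}\qquad a(x)=\sum_{n=0}^\infty\big[p_n(0)-p_n(-x)\big].$$
The first is finite when $F$ is transient. The second series always converges, and $a$ takes the place of $G$ in the potential theory of recurrent walks. The basic problem of renewal theory is to read off the behaviour of these functions at infinity from $F$.

On the line the answer is classical when the mean is finite and positive \cite{FO}. For infinite mean it has been sought mainly under regular variation of the tails \cite{GL}, \cite{Ec}, \cite{CD}. At the border between recurrence and transience, where the Green function is slowly varying (s.v.), Uchiyama \cite{U1} replaced regular variation by relative stability and expressed the Green function through the tails and the truncated mean. The recurrent counterpart is in \cite{U2}. Some hypothesis is unavoidable on the line. Shepp \cite{Sh} constructed recurrent walks with arbitrarily heavy tails, and in an example of \cite{U2} one has $a(x_n/2)/a(x_n)\to\infty$ along a sequence. In both cases the arithmetic of the support, which truncated moments do not detect, governs the answer.

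In the plane every recurrent walk is a borderline one, and the known results are as follows. For simple random walk the expansion $a(x)=(2/\pi)\log|x|+{\rm const}+o(1)$ is classical \cite{St}. It was extended to walks with zero mean and a finite moment of order $2+\de$ by Spitzer \cite[P12.3]{Sp} and by Fukai and Uchiyama \cite{FU}. The leading term persists when only the variance is finite \cite[Section 4.4]{LL}. When the variance is infinite but $F$ is attracted to a normal law, P\`ene and Thomine \cite{PT} found the leading term of $a(x)+a(-x)$ for recurrent walks, and Berger \cite[Section 3]{Ber} found that of $G(x)$, along the natural scaling, for transient ones. Griffin \cite{Gr} estimated the distribution of $S_n$ under stochastic compactness.

It is natural to ask how much regularity is really needed in the plane. We shall show that for the potential function none is needed, even to obtain an error $o(1)$.

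\vskip2mm
Let $\tau(u)=(-1)\vee(u\wedge1)$, and for $\tht\in\R^2$ put
$$V(\tht)=E\,\tau^2(\tht\cdot X),\qquad A(\tht)=E\,\tau(\tht\cdot X),\qquad h(\tht)=\tfrac12V(\tht)+|A(\tht)|.$$
Thus $h$ is a version of Pruitt's function \cite{Pr} for the projections of $X$. It is easily written in terms of their tails. For a unit vector $\om$ let
$$H_\om(t)=P[|\om\cdot X|>t],\qquad K_\om(t)=P[\om\cdot X>t]-P[\om\cdot X<-t].$$
Then $h(\om/t)=D_\om(t)/t^2$, where
$$D_\om(t)=\int_0^tuH_\om(u)du+t\,\bigg|\int_0^tK_\om(u)du\bigg|.$$
Let $\D$ be the open unit disc and $d\om$ the arc length on its boundary, and put
\begin{equation}\label{Lam}
\Lambda(x)=\frac1{4\pi^2}\int_{\tht\in\D,\;|\tht\cdot x|>1}\frac{d\tht}{h(\tht)}
=\frac1{4\pi^2}\int d\om\int_1^{1\vee|\om\cdot x|}\frac{dt}{tD_\om(t)}.
\end{equation}

\begin{theorem}\label{th1}
For every aperiodic $F$ on $\Z^2$ there is a constant $c_F$ such that
$$a(x)=\Lambda(x)+c_F+o(1)\qquad\mbox{as }|x|\to\infty.$$
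\end{theorem}

The constant is given in (\ref{cF}) below. If $EX=0$ and $X$ has a finite covariance matrix $Q$, then $D_\om(t)\to\frac12\om\cdot Q\om$, and one recovers $a(x)\sim(\pi\sqrt{\det Q}\,)^{-1}\log|x|$. In general $D_\om$ need not vary regularly, and its order of growth may depend on $\om$. Nevertheless $a$ is always regular, and its possible rates of growth can be listed.

\begin{corollary}\label{cor1}
{\rm (i)} For every aperiodic $F$, $a(x)-a(-x)\to0$ as $|x|\to\infty$.

{\rm (ii)} For every aperiodic $F$ and every $x\ne0$ there is a non-decreasing concave function $f$ such that $a(nx)=f(\log n)+o(1)$ as $n\to\infty$.

{\rm (iii)} Conversely, for every unbounded non-decreasing concave $f$ on $[0,\infty)$ there is a symmetric recurrent aperiodic $F$ with $a(x)=f(\log|x|)+O(1)$.
\end{corollary}

The familiar logarithmic law for the time needed to hit a distant point also extends to all recurrent walks. Put $g(n)=\sum_{k\le n}p_k(0)$.

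\begin{corollary}\label{cor2}
If $F$ is recurrent, then $g(n)=(2\pi)^{-2}\int_\D[n^{-1}+h(\tht)]^{-1}d\tht+O(1)$, and uniformly in $x\in\Z^2$ and $n\ge1$,
$$P[\,x+S_k\ne0\mbox{ for }0\le k\le n\,]=\frac{a(x)\wedge g(n)+O(1)}{g(n)}.$$
\end{corollary}

For transient $F$ Theorem \ref{th1} amounts only to $G(x)\to0$. The finer result in this case is the following planar counterpart of the theorem of \cite{U1}. Its hypothesis is necessary as well as sufficient. Put
$$J(s)=\int_{\tht\in\D,\;h(\tht)\le s}\frac{d\tht}{h(\tht)},\qquad
R(x)=\frac1{4\pi^2}\int d\om\int_{1\vee|\om\cdot x|}^\infty\frac{dt}{tD_\om(t)}.$$

\begin{theorem}\label{th2}
Let $F$ be transient. Then $J$ and $R$ are finite, and the following are equivalent.

{\rm (a)} $J(s)$ is s.v.\ as $s\downarrow0$.

{\rm (b)} $G(x)>0$ for large $|x|$, and $G(2x)/G(x)\to1$ as $|x|\to\infty$.

\noindent
If they hold, then $G(x)\sim R(x)$ as $|x|\to\infty$.
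\end{theorem}

Behind these results lies the fact that a planar walk is nearly Gaussian at all the times which matter for its potential theory. The next theorem makes this precise. Let $\phi(\tht)=Ee^{i\tht\cdot X}$, and recall that $F$ is {\it strongly aperiodic} if $|\phi|<1$ off $2\pi\Z^2$.

\begin{theorem}\label{th3}
For every strongly aperiodic $F$ on $\Z^2$ there are Gaussian probability densities $\nu_n$ on $\R^2$ such that
$$\sum_{n=1}^\infty\ \sup_{x\in\Z^2}|p_n(x)-\nu_n(x)|<\infty.$$
\end{theorem}

In the proof $\nu_n$ has the mean and covariance of a sum of $n$ truncated steps, except on a set of times over which $\sup_xp_n(x)$ is itself summable.

\begin{rem}\label{rem1}
For transient $F$, condition (a) holds whenever $S_n$, normed by matrices and not centred, converges to the standard normal law (see the end of Section 3.2). This includes the situation treated in \cite{Ber}, and no restriction is put on the way $x$ tends to infinity. When (a) fails we do not obtain the exact asymptotic form of $G$, but only the estimate of $G-R$ in Lemma \ref{lem5}.
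\end{rem}

\begin{rem}
Shepp's example shows that Theorem \ref{th1} has no analogue on the line, since there a walk can be recurrent while $1/h$ is integrable. Corollary \ref{cor1}(i) also fails on the line (see \cite{U2}).
\end{rem}

We take from \cite{U1} the idea of asking only for integrated estimates of $1/(1-\phi)$, which can hold when pointwise ones do not. In \cite{U1}, however, $1-\phi$ itself has a pointwise asymptotic form. For general $F$ it can be far smaller than $h$, and controlling the set where this happens is the main difficulty. Lemma \ref{lem2} shows that every such occurrence forces a drop in a certain bounded monotone function, and that in two dimensions this drop pays for the damage.

Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections 2, 3 and 4, respectively. The corollaries are proved in Section 5, which ends with the example needed for Corollary \ref{cor1}(iii).

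\section{Three lemmas and Proof of Theorem \ref{th1}}

We write $T=[-\pi,\pi]^2$, and $|W|$ for the Lebesgue measure of a set $W$. The letters $c,C$ denote positive constants which depend only on $F$ and may change from line to line.

\sub{2.1}{Preliminaries.} Put
$$\Psi=1-\phi,\qquad\rho=|\Psi|^{1/2},\qquad q(\tht)=\max_{0\le\lam\le1}\rho(\lam\tht),\qquad N(\tht)=E|\tau(\tht\cdot X)|^3.$$
By aperiodicity \cite[P7.5]{Sp} there is $c_0\in(0,1)$ such that
\begin{equation}\label{low}
\rho(\tht)\ge c_0|\tht|\qquad(\tht\in T).
\end{equation}
Since $E|1-e^{i\tht\cdot X}|^2=2\Re\Psi(\tht)$, Schwarz' inequality gives
\begin{equation}\label{add}
|\Psi(\tht+\eta)-\Psi(\tht)-\Psi(\eta)|=\big|E(1-e^{i\tht\cdot X})(1-e^{i\eta\cdot X})\big|\le2\rho(\tht)\rho(\eta).
\end{equation}
Hence $\rho$ and $q$ are subadditive. They are also even and continuous, and $q$ is non-decreasing along rays.

From $|1-e^{iu}+i\tau(u)-\frac12\tau^2(u)|\le4|\tau(u)|^3$ we get
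\begin{equation}\label{tay}
|\Psi-\tfrac12V+iA|\le4N\le4V,\qquad\mbox{so that}\qquad|\Psi-h|\le4(N+|A|).
\end{equation}
We claim that on the whole of $\R^2$
\begin{equation}\label{qh}
c\,h\le q^2\le C\,h.
\end{equation}
For $0\le\lam\le1$ we have $|\tau(\lam u)-\lam\tau(u)|\le\tau^2(u)$, whence $h(\lam\tht)\le3h(\tht)$. With (\ref{tay}) this gives the upper bound. For the lower bound, note that
$$q^2(\tht)\ge\int_0^1\Re\Psi(\lam\tht)d\lam=E\Big[1-\frac{\sin\tht\cdot X}{\tht\cdot X}\Big]\ge cV(\tht),$$
and that $|A|\le|\Psi|+4V$.

Define
$$B(\sg)=\{\tht\in T:q(\tht)\le\sg\},\qquad m(\sg)=|B(\sg)|/\sg^2,\qquad\sg_0=c_0/100.$$
By (\ref{low}), $m$ is bounded. If $\sg<c_0$, the set $\{\tht\in\R^2:q(\tht)\le\sg\}$ lies in $\D$, so it equals $B(\sg)$. Its radius $r_\sg=r_\sg(\om)$ in the direction $\om$ satisfies $q(r_\sg\om)=\sg$, and $|B(\sg)|=\frac12\int r_\sg^2\,d\om$. By subadditivity,
\begin{equation}\label{mon}
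r_{k\sg}\ge kr_\sg\quad\mbox{and}\quad m(k\sg)\ge m(\sg)\qquad(k=1,2,\dots;\ k\sg<c_0).
\end{equation}

\sub{2.2}{Comparison of $1/\Psi$ with $1/h$.} The first lemma deals with the error in (\ref{tay}). A related computation, for a function similar to $D_\om$, appears in \cite[Section 2]{U2}.

\begin{lemma}\label{lem1}
Each $D_\om$ is non-decreasing, and for $\sg<c_0$
$$\int_{B(\sg)}\frac{N+|A|}{h^2}\,d\tht\le Cm(\sg).$$
\end{lemma}

\begin{proof}
Fix $\om$ and drop it from the notation. Put $M(t)=\int_0^tuH(u)du$ and $\mu(t)=|\int_0^tK(u)du|$. Then $D=M+t\mu$ is locally Lipschitz. Since $|\mu'|\le H$ a.e., we have $D'\ge\mu\ge0$. Moreover $(D+M)'\ge\mu+tH$ and $D+M\le2D$. Therefore, for every $t_0>0$,
\begin{equation}\label{DD}
\int_{t_0}^\infty\frac{\mu(t)+tH(t)}{D^2(t)}dt\le\frac4{D(t_0)}.
\end{equation}
We have $|A(\om/t)|=\mu(t)/t$ and $N(\om/t)=3t^{-3}\int_0^tu^2H(u)du$. Substituting $r=1/t$ gives
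$$\int_0^{1/t_0}\frac{N+|A|}{h^2}(r\om)\,r\,dr=\int_{t_0}^\infty\frac{\mu(t)dt}{D^2(t)}
+3\int_0^\infty u^2H(u)du\int_{u\vee t_0}^\infty\frac{dt}{t^2D^2(t)}.$$
As $D$ is monotone, the last repeated integral is at most
$$\frac{M(t_0)}{D^2(t_0)}+\int_{t_0}^\infty\frac{uH(u)}{D^2(u)}du.$$
By (\ref{DD}) the whole expression is at most $15/D(t_0)$. For $t_0=1/r_\sg$ this equals $15r_\sg^2/h(r_\sg\om)\le Cr_\sg^2/\sg^2$. It remains to integrate over $\om$.
\end{proof}

The second lemma concerns the set where $|\Psi|$ is much smaller than $h$.

\begin{lemma}\label{lem2}
Let $0<\sg\le\sg_0$, $0<\ep\le\frac12$ and $W(\ep)=\{\tht:\sg<q(\tht)\le3\sg,\ \rho(\tht)\le\ep\sg\}$. Then
$$\int_{W(\ep)}\frac{d\tht}{|\Psi|}\le C\ep\,[m(9\sg)-m(\sg)].$$
\end{lemma}

\begin{proof}
Fix $\om$ such that $W_\om=\{r>0:r\om\in W(\ep)\}$ is not empty, and put $b=\sup W_\om$. Then $\rho(b\om)\le\ep\sg$ and $\sg<q(b\om)\le3\sg$. In particular $b>r_\sg$.

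Every $r\in[0,6b/\ep]$ can be written as $kb+r'$ with an integer $0\le k\le6/\ep$ and $0\le r'<b$. Then $\rho(r\om)\le k\ep\sg+3\sg\le9\sg$. Hence
\begin{equation}\label{long}
r_{9\sg}\ge6b/\ep\ge12\,r_\sg.
\end{equation}

Next, for each integer $0\le j\le1/(3\ep)$ choose, by continuity, $t_j\in[0,b]$ with $\rho(t_j\om)=3j\ep\sg$. For $r\in t_j+W_\om$ we have $|\rho(r\om)-3j\ep\sg|\le\ep\sg$. These translates of $W_\om$ are therefore disjoint. They lie in $[0,2b]$ and there are at least $1/(3\ep)$ of them, so $|W_\om|\le6\ep b$. Using the two inequalities of (\ref{long}) in turn, we obtain
$$\int_{W_\om}r\,dr\le6\ep b^2\le\ep^3r_{9\sg}^2\le C\ep^3\Big(\frac{r_{9\sg}^2}{81}-r_\sg^2\Big).$$
By (\ref{mon}) the last expression is non-negative for every $\om$. Integration over $\om$ thus gives
$$|W(\ep)|\le C\ep^3\sg^2[m(9\sg)-m(\sg)].$$
Apply this with $2^{-j}\ep$ in place of $\ep$. Since $|\Psi|\ge4^{-j-1}\ep^2\sg^2$ on $W(2^{-j}\ep)\setminus W(2^{-j-1}\ep)$, summation over $j\ge0$ proves the lemma.
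\end{proof}

Packing arguments for level sets of characteristic functions are familiar from the theory of concentration functions (cf.\ \cite{Ha}). Here packing supplies one power of $\ep$. The other two come from (\ref{long}) and the dimension; on the line (\ref{long}) would supply only one, and the last summation would diverge.

\begin{lemma}\label{lem3}
Let $Z=\{\tht\in T:\rho(\tht)<q(\tht)/6\}$. For $\sg\le\sg_0$,
$$\int_{Z\cap B(\sg)}\frac{d\tht}{|\Psi|}+\int_{B(\sg)}\Big|\frac1\Psi-\frac1h\Big|d\tht\le Cm(3\sg).$$
In particular $\one_Z/\Psi$ and $1/\Psi-\one_\D/h$ are integrable over $T$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem2} with $\ep=\frac12$ at the levels $3^{-k}\sg$, $k\ge1$. The first integral is at most
$$C\sum_{k\ge1}\big[m(3^{2-k}\sg)-m(3^{-k}\sg)\big]\le C[m(3\sg)+m(\sg)]\le2Cm(3\sg).$$
On $Z$ we have $|1/\Psi-1/h|\le C/|\Psi|$, because $|\Psi|\le Ch$. Off $Z$ we have $|\Psi|\ge ch$, so $|1/\Psi-1/h|\le C(N+|A|)/h^2$ by (\ref{tay}), and Lemma \ref{lem1} applies. Finally, $1/\Psi$ and $1/h$ are bounded on $T\setminus B(\sg_0)$.
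\end{proof}

\sub{2.3}{Proof of Theorem \ref{th1}.} We have $|\phi|<1$ a.e., and $|\tht|/|\Psi(\tht)|$ is integrable over $T$ by (\ref{low}). Fourier inversion and dominated convergence give
$$4\pi^2a(x)=\int_T\frac{1-e^{i\tht\cdot x}}{\Psi(\tht)}d\tht.$$
Since $h$ is even, Lemma \ref{lem3} and the Riemann--Lebesgue lemma yield
$$4\pi^2[a(x)-\Lambda(x)]=\int_T\Big(\frac1\Psi-\frac{\one_\D}h\Big)d\tht+\int\Delta_\om(|\om\cdot x|)\,d\om+o(1),$$
where
$$\Delta_\om(y)=\int_0^1\big[\one(ry\le1)-\cos ry\big]w(r)\frac{dr}r,\qquad w(r)=\frac1{D_\om(1/r)}.$$
By Lemma \ref{lem1}, $w$ is non-decreasing, and $w(1)=1/h(\om)\le C$. The function $\Gamma(y)=\int_0^y[\one(z\le1)-\cos z]dz/z$ is bounded and tends to Euler's constant $\gamma$. By Fubini's theorem,
\begin{equation}\label{ray}
\Delta_\om(y)=w(0+)\Gamma(y)+\int_{(0,1]}[\Gamma(y)-\Gamma(ry)]\,dw(r).
\end{equation}
Thus $\Delta_\om(y)$ is uniformly bounded, and for each $\om$ it tends to $\gamma/D_\om(\infty)$ as $y\to\infty$. By bounded convergence,
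$$\int\sup_{y\ge\sqrt{|x|}}\big|\Delta_\om(y)-\gamma/D_\om(\infty)\big|\,d\om\longrightarrow0.$$
The measure of $\{\om:|\om\cdot x|<\sqrt{|x|}\}$ also tends to zero. This proves the theorem, with
\begin{equation}\label{cF}
4\pi^2c_F=\int_T\Big(\Re\frac1\Psi-\frac{\one_\D}h\Big)d\tht+\gamma\int\frac{d\om}{D_\om(\infty)}.
\end{equation}
\qed

\section{Proof of Theorem \ref{th2}}

We now need errors which are small compared with $G(x)$. They will be expressed through
$$e(\sg)=\sum_{k=0}^\infty2^{-k}m(3^k\sg).$$
This function is bounded, and $m(3^k\sg)\le e(3^k\sg)\le2^ke(\sg)$. Also $e(\sg)\ge c\sg$ for $\sg\le2$; to see this, keep only the term with $2\le3^k\sg<6$, for which $B(3^k\sg)=T$.

\sub{3.1}{Preliminary lemmas.} The scale attached to a point $x\in\Z^2\setminus\{0\}$ is
$$\sg_x=\inf\{q(\tht):\tht\cdot x=1\}.$$
We have $c_0/|x|\le\sg_x\le q(x/|x|^2)$ and $\frac12\sg_x\le\sg_{2x}\le\sg_x$. In particular $\sg_x\to0$ as $|x|\to\infty$. In this section $|x|$ is so large that $\sg_x\le\sg_0$. The infimum is then attained, at $\tht_x$ say. If $u=|\tht\cdot x|>0$, then $\sg_x\le q(\tht/u)\le\lceil1/u\rceil q(\tht)$. Hence $q(\tht)\ge\sg_x$ when $u\ge1$, and in all cases
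\begin{equation}\label{dual}
1\wedge|\tht\cdot x|\le2q(\tht)/\sg_x.
\end{equation}
Put $\Sigma_x=\{\tht\in\D:|\tht\cdot x|\le1\}$, so that $4\pi^2R(x)=\int_{\Sigma_x}d\tht/h$. The next lemma does not require transience.

\begin{lemma}\label{lem4}
{\rm (i)} For all $\sg>0$,
$$\int_{\tht\in T,\;\rho\le\sg<q}\frac{d\tht}{|\Psi|}\le Ce(\sg)\qquad\mbox{and}\qquad|\{\tht\in T:\rho\le\sg\}|\le C\sg^2e(\sg).$$

{\rm (ii)} The integral of $1/h$ over the symmetric difference of $\Sigma_x$ and $B(\sg_x)$ is at most $Ce(\sg_x)$.
\end{lemma}

\begin{proof}
(i) The second bound follows from the first, because $|B(\sg)|\le\sg^2e(\sg)$. By (\ref{low}) there is $\sg_1\in(0,\sg_0)$ such that $q\le\sg_0$ on $\{\tht\in T:\rho\le\sg_1\}$. For $\sg>\sg_1$ the integral is bounded, and it vanishes for $\sg>2$. So let $\sg\le\sg_1$, and split the range into the shells $3^k\sg<q\le3^{k+1}\sg$ with $k\ge0$ and $3^k\sg<\sg_0$.

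For $k\ge1$, Lemma \ref{lem2} with $\ep=3^{-k}$ bounds the contribution of the shell by $C3^{-k}m(3^{k+2}\sg)$. For $k=0$, the part where $\rho\le\sg/2$ contributes at most $Cm(9\sg)$ by the same lemma, and the rest at most $4|B(3\sg)|/\sg^2$. The sum is at most $Ce(\sg)$.

(ii) Write $\sg=\sg_x$. On $B(\sg)\setminus\Sigma_x$ we have $q=\sg$, so this set contributes at most $Cm(\sg)$. Let $u=3^k\sg\le3\sg_0$ with $k\ge1$. The translates of $B(u)\cap\Sigma_x$ by $3j\tht_x$, $0\le j<3^{k-1}$, are disjoint and lie in $B(3u)$. Hence the part of $\Sigma_x$ where $u/3<q\le u$ contributes at most $C3^{-k}m(3^{k+1}\sg)$. These parts cover $\Sigma_x\cap\{\sg<q\le\sg_0\}$. Where $q>\sg_0$ the function $1/h$ is bounded, and $|\Sigma_x|\le4/|x|\le C\sg\le Ce(\sg)$.
\end{proof}

For the rest of this section let $F$ be transient. Then $a\le G(0)$, so $\Lambda$ is bounded by Theorem \ref{th1}. Letting $x\to\infty$ along an axis shows that $\int_\D d\tht/h<\infty$. Thus $J$ and $R$ are finite. By Lemma \ref{lem3}, $1/\Psi$ is integrable, and dominated convergence gives
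\begin{equation}\label{GF}
4\pi^2G(x)=\int_T\frac{e^{-i\tht\cdot x}}{\Psi(\tht)}d\tht.
\end{equation}
For $\sg<c_0$ put $I(\sg)=\int_{B(\sg)}d\tht/h$. By (\ref{qh}), $J(c\sg^2)\le I(\sg)\le J(C\sg^2)$. Both functions being monotone, (a) holds if and only if $I$ is s.v.\ at zero. Since $|B(\sg/3)|\le|B(\sg)|/9$, we also have
\begin{equation}\label{Im}
c\,m(\sg)\le I(\sg)-I(\sg/3)\le Cm(\sg).
\end{equation}

\begin{lemma}\label{lem5}
For every transient $F$, as $|x|\to\infty$,
$$G(x)=(2\pi)^{-2}I(\sg_x)+O(e(\sg_x))=R(x)+O(e(\sg_x)).$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem4}(ii) only the first equality needs proof. Write $\sg=\sg_x$ and $f=\overline\Psi/(\rho\vee\sg)^4$. The function $f$ is periodic, it equals $1/\Psi$ where $\rho\ge\sg$, and $|f|\le\sg^{-2}$. Lemmas \ref{lem4}(i) and \ref{lem3} give
$$\int_Te^{-i\tht\cdot x}\Big(\frac1\Psi-f\Big)d\tht=\int_{B(\sg)}\frac{e^{-i\tht\cdot x}}h\,d\tht+O(e(\sg)).$$
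By (\ref{dual}), the integral on the right differs from $I(\sg)$ by at most
$$\frac C\sg\int_{B(\sg)}\frac{d\tht}q\le C\sum_{k\ge0}3^{-k}m(3^{-k}\sg)\le Cm(\sg).$$

To treat $f$ we shift by half a period, as in \cite{GL} and \cite{Ec}. Put $\eta=\pi\tht_x$. Then $\eta\cdot x=\pi$ and $\rho(\eta)\le4\sg$, and
$$\int_Te^{-i\tht\cdot x}f(\tht)d\tht=\frac12\int_Te^{-i\tht\cdot x}[f(\tht)-f(\tht+\eta)]d\tht.$$
If $\rho(\tht)\ge8\sg$, then $\rho(\tht+\eta)\ge\rho(\tht)/2$, and $|\Psi(\tht+\eta)-\Psi(\tht)|\le10\sg\rho(\tht)$ by (\ref{add}). It follows that $|f(\tht)-f(\tht+\eta)|\le C\sg/(\rho(\tht)\vee\sg)^3$ for all $\tht$. By Lemma \ref{lem4}(i) the integral of this bound is at most
$$C\sum_{k\ge0}\frac{\sg}{(3^k\sg)^3}\,|\{\tht\in T:\rho\le3^k\sg\}|\le C\sum_{k\ge0}3^{-k}e(3^k\sg)\le Ce(\sg).$$
In view of (\ref{GF}) the lemma follows.
\end{proof}

\sub{3.2}{Sufficiency of {\rm (a)}.} Suppose $I$ is s.v., and let $\de>0$. By (\ref{Im}) there is $u_0\le\sg_0$ such that $m(u)\le\de I(u)$ and $I(3u)\le\frac32I(u)$ for $u\le u_0$. For $\sg<u_0$ let $l$ be the least integer with $3^l\sg>u_0$. Then $m(3^k\sg)\le\de(3/2)^kI(\sg)$ for $0\le k<l$, and $I(u_0)\le(3/2)^lI(\sg)$. Therefore
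$$e(\sg)/I(\sg)\le4\de+C(3/4)^l/I(u_0).$$
This shows that $e(\sg)=o(I(\sg))$. Lemma \ref{lem5} now gives $G(x)\sim R(x)\sim(2\pi)^{-2}I(\sg_x)$. Since $\frac12\le\sg_{2x}/\sg_x\le1$, (b) follows.

Let us also verify the assertion of Remark \ref{rem1}. Under its hypothesis there are matrices $L_n$ with $n\Psi(L_n\tht)\to\frac12|\tht|^2$ locally uniformly. The same then holds for $nq^2(L_n\tht)$, so $|B(\lam/\sqrt n)|\sim2\pi\lam^2|\det L_n|$ for each $\lam>0$. Hence $m$ is s.v. By (\ref{Im}), $I(\sg)\ge c\sum_{k\ge0}m(3^{-k}\sg)$, so $m=o(I)$, and by (\ref{Im}) again $I$ is s.v.

\sub{3.3}{Necessity of {\rm (a)}.} Suppose (b) holds. Given independent vectors $\tht_1,\tht_2$, we use the coordinates $\tht=z_1\tht_1+z_2\tht_2$ and put $\|z\|=|z_1|\vee|z_2|$. For a parallelogram $\Pi=\{\|z\|\le1\}$ contained in $\D$, define
$$f_\Pi(\tht)=(1-|z_1|)_+(1-|z_2|)_+,\qquad\Phi(\Pi)=\int f_\Pi\,\Re\frac1\Psi\,d\tht.$$
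We first show that
\begin{equation}\label{half}
\Phi(\tfrac12\Pi)/\Phi(\Pi)\to1\qquad\mbox{as }\ {\rm diam}\,\Pi\to0.
\end{equation}
The numbers $w(x)=\int f_\Pi(\tht)e^{i\tht\cdot x}d\tht$, $x\in\Z^2$, lie between $0$ and $w(0)=|\Pi|/4$. Being non-negative Fourier coefficients of a continuous function, they are summable. Thus (\ref{GF}) gives
$$\sum_xw(x)G(x)=\Phi(\Pi),\qquad\sum_xw(x)G(2x)=\Phi(\tfrac12\Pi)+O(|\Pi|).$$
The last error comes from the translates of $\frac12\Pi$ centred at points of $\pi\Z^2\setminus2\pi\Z^2$, on which $1/\Psi$ is bounded. By (b), for each $\de>0$ there is therefore a constant $C_\de$ such that
$$|\Phi(\Pi)-\Phi(\tfrac12\Pi)|\le\de\Phi(\Pi)+C_\de|\Pi|.$$
For each $x$ we have $w(x)/w(0)\to1$ as ${\rm diam}\,\Pi\to0$, while $\sum_xG(x)=\infty$. Hence $\Phi(\Pi)/|\Pi|\to\infty$ by Fatou's lemma, and (\ref{half}) follows.

Now let $\sg$ be small, and choose $\tht_1,\tht_2\in B(\sg)$ maximizing $|\det(\tht_1,\tht_2)|$. By Cramer's rule and subadditivity, the corresponding parallelogram satisfies
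\begin{equation}\label{para}
B(\sg)\subset\Pi\subset B(2\sg).
\end{equation}
Put $V_*=V(\tht_1)+V(\tht_2)$. We claim that $V_*\ge c\sg^2$. Take $z$ with $\|z\|=2$ and $z_1A(\tht_1)+z_2A(\tht_2)=0$. For real $u_1,u_2$, both
$$\tau^2(z_1u_1+z_2u_2)\qquad\mbox{and}\qquad|\tau(z_1u_1+z_2u_2)-z_1\tau(u_1)-z_2\tau(u_2)|$$
are at most $C[\tau^2(u_1)+\tau^2(u_2)]$; the second expression vanishes if $|u_1|,|u_2|\le\frac14$. So $h(\tht)\le CV_*$ at $\tht=z_1\tht_1+z_2\tht_2$. But $\tht\notin\Pi$, so $q(\tht)>\sg$, and the claim follows from (\ref{qh}).

In the coordinates $z$, the difference $f_\Pi-f_{\Pi/2}$ is a fixed continuous function $k(z)\ge0$, compactly supported and not identically zero. Hence $\int k(z)(1-\cos z\cdot u)dz\ge c(1\wedge|u|^2)$ for $u\in\R^2$. Take $u=(\tht_1\cdot X,\tht_2\cdot X)$, and use $\Re(1/\Psi)\ge(2\sg)^{-4}\Re\Psi$ on $\Pi$. This gives
$$\Phi(\Pi)-\Phi(\tfrac12\Pi)\ge c\sg^{-4}|\Pi|V_*\ge c\,m(\sg).$$
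On the other hand $\Phi(\Pi)\le I(2\sg)+Cm(6\sg)\le CI(9\sg)$, by Lemma \ref{lem3} and (\ref{Im}). We conclude from (\ref{half}) that $m(\sg)=o(I(9\sg))$.

Put $\lam_j=I(9^{-j-1})/I(9^{-j})\in(0,1]$. Since $I(\sg)-I(\sg/9)\le Cm(\sg)$, we have shown that
$$\lam_{j-1}(1-\lam_j)\to0.$$
If $\lam_j\ge1/9$ for infinitely many $j$, then by induction this holds for all large $j$, and so $\lam_j\to1$. In that case $I$ is s.v., as required.

Otherwise $I(\sg)=O(\sg)$. Then $m(u)\le C\sqrt u$ for all $u$, and hence $e(\sg)=O(\sqrt\sg)$. For the squares $\Pi_r=[-r,r]^2$, Lemmas \ref{lem3} and \ref{lem4}(i) give
$$\Phi(\Pi_r)\le\int_{\tht\in T,\;\rho\le\sqrt r}\frac{d\tht}{|\Psi|}+4r\le I(\sqrt r)+Ce(\sqrt r)+4r=O(r^{1/4}).$$
This contradicts (\ref{half}). The proof of Theorem \ref{th2} is complete. \qed

\section{Proof of Theorem \ref{th3}}

The assertion is unchanged if $X$ is translated, so we may suppose $P[X=0]>0$. Let $X'$ be an independent copy of $X$. The law of $X-X'$ is aperiodic, and we apply Section 2 to it. {\it In this section $\rho,q,B,Z,\sg_0$ refer to $X-X'$, so that $\rho^2=1-|\phi|^2$, while $V$ and $N$ still refer to $X$.} The two versions of $V$ are comparable, as are those of $N$, because $|\tau|$ is subadditive and $P[X'=0]>0$. Thus $cV\le q^2\le CV$, and Lemmas \ref{lem1} and \ref{lem3} give
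\begin{equation}\label{sym}
\int_T\frac N{q^4}\,d\tht<\infty,\qquad\sum_n\int_Z|\phi|^nd\tht<\infty.
\end{equation}
Fix $\ep>0$ such that $|\phi|\le e^{-2\ep V}$ on $T\setminus Z$.

For large $n$ let $\sg=n^{-1/2}$. Choose $\tht_1,\tht_2$ and $\Pi$ as in (\ref{para}), with the coordinates $z$ as before, and put
$$\de=\de_n=n[N(\tht_1)+N(\tht_2)].$$
By maximality $q(\tht_i)=\sg$. Since $V^{3/2}\le N\le V$, it follows that $cn^{-1/2}\le\de_n\le C$. We claim that
\begin{equation}\label{sum}
\sum_n\de_n\int_Te^{-\ep nV}d\tht<\infty.
\end{equation}
The integral is at most $C\sum_{j\ge0}\exp(-c4^j)\,|B(2^j\sg)|$. If $2^j\sg\le\sg_0$, integrate the inequality $N(\tht_i)\le4N(\tht)+4N(\tht_i-\tht)$ over $\tht\in B(2^j\sg)$ to get
$$\de_n|B(2^j\sg)|\le16\,n\int_TN(\tht)\,\one\big(n\le4^{j+1}/q^2(\tht)\big)d\tht.$$
By (\ref{sym}) the sum over $n$ of the right side is at most $C16^j$. There are at most $C4^j$ values of $n$ with $2^j\sg>\sg_0$, and for each of them the left side is at most $C$. This proves (\ref{sum}).

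Let $\de_*\in(0,1)$ be a small constant. By (\ref{sym}) and (\ref{sum}), $\int_T|\phi|^nd\tht$ is summable over those $n$ with $\de_n>\de_*$, and hence so is $\sup_xp_n(x)$. For these $n$ take any Gaussian density $\nu_n\le n^{-2}$.

Suppose now that $\de\le\de_*$. Put $Y=X\one(|\tht_1\cdot X|\le1,|\tht_2\cdot X|\le1)$, and let $v(\tht)$ be the variance of $\tht\cdot Y$. Then
\begin{equation}\label{mom}
nP[X\ne Y]\le\de,\qquad nE|\tht\cdot Y|^3\le4\de\|z\|^3,\qquad nv(\tht)\le C\|z\|^2.
\end{equation}
If $\|z\|=2$, then $q(\tht)>\sg$, so
$$c/n\le E\tau^2(\tht\cdot(X-X'))\le2v(\tht)+2\de/n.$$
For $\de_*$ small enough it follows by homogeneity that $nv(\tht)\ge c\|z\|^2$ for all $\tht$. Put $\chi(\tht)=\exp\{i\tht\cdot EY-\frac12v(\tht)\}$, and let $\nu_n$ be the density with characteristic function $\chi^n$.

A Gaussian variable with the same mean and variance as $\tht\cdot Y$ has third absolute moment at most $CE|\tht\cdot Y|^3$. Taylor's formula and (\ref{mom}) therefore give $|\phi-\chi|\le C\de(1+\|z\|^3)/n$. Let $\Omega=\{\|z\|\le\de^{-1/3}\}$. On $\Omega$ we have $\|z\|\le Cn^{1/6}$. So for large $n$ we have $\Omega\subset T$, and on $\Omega$ we have $|\chi|\ge\frac12$ and $|\phi|\le(1+C/n)|\chi|$. Consequently $|\phi^n-\chi^n|\le C\de(1+\|z\|^3)e^{-c\|z\|^2}$ on $\Omega$, and
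$$\int_\Omega|\phi^n-\chi^n|d\tht+\int_{\R^2\setminus\Omega}|\chi|^nd\tht\le C\de|\Pi|\le C\de\int_Te^{-\ep nV}d\tht.$$
The last step holds because $nV\le C$ on $\Pi$.

Since $\tau^2(u)\ge u^2-|u|^3$, on the boundary of $\Omega$ we have
$$nV(\tht)\ge nv(\tht)-nE|\tht\cdot Y|^3\ge c\de^{-2/3}-4.$$
As $V$ is non-decreasing along rays, this lower bound for $nV$ holds everywhere outside $\Omega$. Hence $|\phi|^n\le C\de e^{-\ep nV}$ on $T\setminus(\Omega\cup Z)$. Fourier inversion now yields
$$\sup_x|p_n(x)-\nu_n(x)|\le C\de_n\int_Te^{-\ep nV}d\tht+\int_Z|\phi|^nd\tht,$$
which is summable by (\ref{sym}) and (\ref{sum}). \qed

\section{Proofs of the corollaries}

We return to the notation of Sections 2 and 3.

\sub{5.1}{Proof of Corollary \ref{cor2}.} A recurrent aperiodic $F$ is not concentrated on any line, so $\sup_xp_k(x)\le C/k$ by the classical bound for concentration functions \cite{Es}. Put $G_n(x)=\sum_{k\le n}p_k(x)$ and $\lam=1/n$. Then, uniformly in $x$ and $n$,
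$$G_n(x)=\sum_{k\ge0}(1+\lam)^{-k-1}p_k(x)+O(1)=\frac1{4\pi^2}\int_T\frac{e^{-i\tht\cdot x}}{\lam+\Psi}d\tht+O(1).$$
Since $|(\lam+\Psi)^{-1}-(\lam+h)^{-1}|\le|1/\Psi-1/h|$, Lemma \ref{lem3} allows us to replace $\Psi$ by $h$ and $T$ by $\D$. For $x=0$ this is the formula for $g(n)$. The identity (\ref{ray}) applies equally to the bounded non-decreasing function $w(r)=[\lam r^{-2}+D_\om(1/r)]^{-1}$, and gives
\begin{equation}\label{gn}
g(n)-G_n(-x)=\frac1{4\pi^2}\int_{\D\setminus\Sigma_x}\frac{d\tht}{\lam+h}+O(1).
\end{equation}
By (\ref{low}) and (\ref{qh}),
$$\int_\D\Big|\frac1{\lam+h}-\frac{\one(q>\sqrt\lam)}h\Big|d\tht\le m(\sqrt\lam)+C\int_\D\frac{\lam\,d\tht}{(\lam+|\tht|^2)^2}\le C.$$
Put $L(\sg)=(2\pi)^{-2}\int_{\D\setminus B(\sg)}d\tht/h$. For large $|x|$, Lemma \ref{lem4}(ii) now shows that (\ref{gn}) equals $L(\sg_x\vee\sqrt\lam)+O(1)$. In the same way $a(x)=L(\sg_x)+O(1)$ and $g(n)=L(\sqrt\lam)+O(1)$. As $L$ is non-increasing,
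$$g(n)-G_n(-x)=a(x)\wedge g(n)+O(1).$$
For bounded $x$ this is clear from (\ref{gn}). Finally, if $\beta$ is the probability that $x+S_k=0$ for some $k\le n$, the strong Markov property gives
$$G_n(-x)\le\beta g(n)\le G_{2n}(-x)\le G_n(-x)+C.$$
The corollary follows. \qed

\sub{5.2}{Proof of Corollary \ref{cor1}{\rm (i), (ii)}.} Part (i) holds because $\Lambda$ is even. For (ii), replace the inner integral in (\ref{Lam}) by the oriented integral $\int_1^{|\om\cdot x|}dt/[tD_\om(t\vee1)]$, and call the result $\tilde\Lambda(x)$. Then
$$|\Lambda(x)-\tilde\Lambda(x)|\le C\int\log^+\frac1{|\om\cdot x|}\,d\om\longrightarrow0.$$
Each $D_\om$ is non-decreasing, so $u\mapsto\tilde\Lambda(e^ux)$ is non-decreasing and concave. Theorem \ref{th1} now gives (ii). \qed

\sub{5.3}{Example.} We construct the walk required in Corollary \ref{cor1}(iii). The slopes
$$s_k=\frac{f((k+1)\log2)-f(k\log2)}{\log2}\qquad(k\ge0)$$
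are positive and non-increasing. Put $\kappa_0=s_0\vee2$ and $\kappa_k=s_k\vee(\kappa_{k-1}/\sqrt2)$. This sequence is also non-increasing, and $0\le\kappa_k-s_k\le3(\kappa_{k-1}-\kappa_k)$ for $k\ge1$. Hence $\sum(\kappa_k-s_k)<\infty$.

Let $w_k=1/(\pi\kappa_k)$ and $w_{-1}=0$. Give mass $\frac124^{-k}(w_k-w_{k-1})$ to each of the four points $(\pm2^k,0)$, $(0,\pm2^k)$, $k\ge0$. Since $w_k\le2^{k/2}/(2\pi)$, the total is less than one; put the remaining mass at the origin. The resulting $F$ is symmetric and aperiodic, and
$$2D_\om(t)=\sum_{j\ge0}(w_j-w_{j-1})\sum_{i=1}^2\big(\om_i^2\wedge4^{-j}t^2\big).$$
For $j>k$ we have $w_jw_{j-1}\le2^{j-k}w_k^2$. Hence, for $2^k\le t\le2^{k+1}$,
$$0\le\frac2{w_k}-\frac1{D_\om(t)}\le\frac{16}{w_k^2}\sum_{j>k}4^{k-j}(w_j-w_{j-1})\le16\sum_{j>k}2^{k-j}\Big(\frac1{w_{j-1}}-\frac1{w_j}\Big).$$
The last member is summable in $k$. Therefore
$$\int_1^y\frac{dt}{tD_\om(t)}=2\pi f(\log y)+O(1),$$
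uniformly in $\om$ and $y\ge1$. Since $|f(u)-f(u')|\le C(1+|u-u'|)$ and $\log|\cos|$ is locally integrable, (\ref{Lam}) and Theorem \ref{th1} give
$$a(x)=f(\log|x|)+O(1).$$
In particular $a$ is unbounded, so $F$ is recurrent. This proves Corollary \ref{cor1}(iii). \qed

\vskip2mm
If $f$ is piecewise linear and its slope is halved along a sufficiently sparse sequence of points, then the truncated variance of this $F$ does not vary regularly. Such a walk lies outside the domains of attraction covered by the earlier asymptotic formulae.

\end{document}
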